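\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bigset}{Big}

\title[Equivariant HHS for 3--manifold groups, directly]{A direct construction of equivariant hierarchically hyperbolic structures for 3--manifold groups}
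\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hagen, Russell, Sisto and Spriano determined which closed oriented $3$--manifolds have a hierarchically hyperbolic fundamental group. Their main step was to show that the admissible groups of Croke and Kleiner are hierarchically hyperbolic. We give a short proof of both results. We keep their quasi-lines, but use no combinatorial model and no combination theorem for trees of spaces. The projections are defined on the group itself, by looking at most two edges ahead in the Bass--Serre tree, and the axioms follow from one bounded geodesic image property. The argument also handles non-orientable base orbifolds and one-sided Klein bottles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $3$--manifold group is assembled from hyperbolic pieces and coarse products, and hierarchical hyperbolicity is a way of recording how such pieces fit together. A \emph{hierarchically hyperbolic space} (HHS), in the sense of Behrstock, Hagen and Sisto \cite{BHSI,BHSII}, has projections to a family of hyperbolic spaces which jointly determine its coarse geometry. A \emph{hierarchically hyperbolic group} (HHG) has such a structure invariant under left multiplication. Invariance has strong consequences, such as semihyperbolicity \cite{HHP}. It is also delicate, since it can be lost on passing to a finite-index overgroup \cite{PS}.

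The closed $3$--manifold groups that are HHSs were determined in \cite{BHSII}, and the equivariant problem was solved by Hagen, Russell, Sisto and Spriano \cite{HRSS}. Call a $3$--dimensional crystallographic group, or a flat manifold with that fundamental group, \emph{octahedral} if its point group is conjugate in $GL_3(\R)$ into the group $O_3(\Z)$ of signed permutation matrices. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thmi}[Theorem \ref{thm:classification}]\label{thmi:main}
The fundamental group of a closed oriented $3$--manifold is an HHG if and only if no prime summand of the manifold is a Nil manifold, a Sol manifold, or a non-octahedral flat manifold.
\end{thmi}

\subsection{Comparison with earlier proofs}
The construction in \cite{HRSS} has two parts. First, quasimorphisms are used to make the group of each Seifert piece act on a quasi-line, with its own fibre loxodromic and the neighbouring fibres elliptic. Second, the Bass--Serre tree is blown up to a $3$--dimensional simplicial complex. A graph on the maximal simplices is shown to be a model for the group, the links of eight types of simplex are analysed, and the combinatorial criterion of \cite{BHMS} is applied. Mangioni has extended this method to a wider class of groups, allowing non-central fibres \cite[Theorem 3.10]{Mangioni}; his construction also goes through that criterion. The non-equivariant structures of \cite{BHSII} come from a general combination theorem for trees of spaces.

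The first part is the essential idea of \cite{HRSS}. We keep it, and reprove it in Section \ref{sec:lines}. Our hyperbolic spaces are also theirs, up to quasi-isometry, and our projections to the quasi-lines are modelled on the retractions in \cite[Section 6.3]{HRSS}. Our contribution is to remove the second part, together with the criterion on which it rests. We check the definition of an HHG directly.

The converse also becomes shorter. To exclude non-octahedral summands, \cite{HRSS} constructs invariant quasiflats for virtually abelian subgroups, and then applies convexity results from \cite{RST} and the classification of crystallographic HHGs from \cite{PS}. (A general flat torus theorem is now available \cite{AH}.) Like those arguments, ours begins with a finite invariant family of orthogonal domains. We then use the cut points of a free product to see that the associated translation lengths are linearly independent, and finish by linear algebra.

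\subsection{Reduction to actions on trees}
As in \cite{HRSS}, geometrisation and relative hyperbolicity reduce the existence statement to Seifert manifolds and graph manifolds. We treat both using \emph{fibred actions} on trees (Definition \ref{defn:fibred}). These have cyclic-by-hyperbolic vertex stabilisers and $\Z^2$ edge stabilisers, and the cyclic subgroups at adjacent vertices are independent.

\begin{thmi}[Theorem \ref{thm:fibred}, Corollary \ref{cor:admissible}]\label{thmi:fibred}
A group with a fibred action on a tree is an HHG. In particular, so is the fundamental group of every admissible graph of groups. If the hyperbolic quotients of the vertex stabilisers are virtually free, then all the hyperbolic spaces in the structure are quasi-trees.
\end{thmi}

This contains \cite[Theorem 4]{HRSS}. We allow non-central fibres and inverted edges because they occur in oriented $3$--manifolds, over non-orientable base orbifolds and along Klein bottles. By \cite{PS}, one cannot dispose of them just by passing to a finite cover.

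\subsection{Proof ingredients: overlapping vertex spaces and shadows}
Fix a large finite subtree $K$ of the tree $T$, and think of $x\in G$ as occupying $xK$. The elements occupying a vertex $v$ form a subset $X_v$ of $G$. These subsets overlap in the pattern of $T$, so there are no edge maps to keep track of and no model space to compare with $G$.

Each vertex $v$ has a quasi-line $L_v$ and a coned-off base $B_v$, whose cone points are the neighbours of $v$. An element of $X_v$ has evident images in both. Any other element is projected to $B_v$ using the first edge from $v$ towards it, and to $L_v$ using at most the first two. The one geometric fact needed is that, for adjacent $v$ and $w$, a large distance in $L_v$ forces geodesics in $B_w$ through the cone point $v$. Consistency then comes down to the fact that two half-trees cover $T$, and uniqueness to the fact that a bounded locally finite tree is finite.

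\subsection{Outline}
Section \ref{sec:prelim} contains the definitions, the background results and the obstruction for flat summands. Section \ref{sec:main} deduces Theorem \ref{thmi:main} from Theorem \ref{thmi:fibred}. We build the quasi-lines in Section \ref{sec:lines}, define the structure in Section \ref{sec:structure}, and check the axioms in Section \ref{sec:axioms}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coarse geometry}
Graphs have edges of length one. A \emph{quasi-tree} is a graph quasi-isometric to a tree, and a \emph{quasi-line} is one quasi-isometric to $\R$. If $P$ is a quasiconvex set of vertices in a hyperbolic graph, let $\pr_P(y)$ be the set of all vertices of $P$ closest to $y$. Recall that $\pr_P$ is coarsely Lipschitz, and that it has uniformly bounded image on geodesics staying sufficiently far from $P$. The constants depend only on those of hyperbolicity and quasiconvexity.

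The next lemma is well known. Part (2) is a form of Farb's bounded coset penetration \cite{Farb}, and the argument for quasi-trees is that of \cite[Lemma 2.4]{HRSS}.

\begin{lem}\label{lem:cone}
Let $(P_i)_{i\in I}$ be uniformly quasiconvex non-empty sets of vertices in a hyperbolic graph $Y$. Write $\pr_i=\pr_{P_i}$, and suppose that the sets $\pr_i(P_j)$, $i\neq j$, are uniformly bounded. Form $B$ from $Y$ by adding, for each $i\in I$, an \emph{apex} $i$ joined to every vertex of $P_i$. Set $\pr_i(j)=\pr_i(P_j)$ for $j\ne i$.
\begin{enumerate}
\item $B$ is hyperbolic, and it is a quasi-tree if $Y$ is.
\item There is $C$ such that $\diam_Y(\pr_i(p)\cup\pr_i(p'))\le C$ whenever some geodesic of $B$ between the vertices $p,p'$ misses $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Proposition 2.6]{KR}, coning off uniformly quasiconvex sets gives a hyperbolic graph $B$, and geodesics of $Y$ and of $B$ with the same endpoints are uniformly Hausdorff close in $B$. (Adding edges, as in \cite{KR}, and adding apices give quasi-isometric graphs.)

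For (2), note that $\pr_i$ moves a bounded amount along each edge of $B$ not containing $i$. Fix a large $R$. Apart from a bounded number of edges, a geodesic of $B$ consists of at most two subgeodesics that have their endpoints in $Y$ and avoid the $R$--ball about $i$. A geodesic of $Y$ with the same endpoints as one of these stays far from $P_i$, so has bounded projection. This proves (2).

A graph is a quasi-tree exactly when every geodesic lies in a uniform neighbourhood of every path with the same endpoints \cite[Theorem 4.6]{Manning}. Suppose $Y$ has this property, and let $\gamma$ be a path in $B$ with endpoints in $Y$. Replace each passage through an apex by a geodesic of $Y$. By quasiconvexity, the new path stays uniformly close to $\gamma$ in $B$. The $Y$--geodesic between the endpoints stays close to the new path, and the $B$--geodesic stays close to the $Y$--geodesic. So $B$ has the property too.
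\end{proof}

\subsection{Groups acting on trees}
Let $G$ act on a simplicial tree $T$. We write $v\sim w$ for adjacency, $G_v$ for the stabiliser of $v$, and $G_{vw}=G_v\cap G_w$.

\begin{defn}\label{defn:fibred}
The action is \emph{fibred} if it has finitely many orbits of vertices and edges, and there are infinite cyclic subgroups $Z_v\le G_v$, with $gZ_vg^{-1}=Z_{gv}$ for all $g\in G$, such that:
\begin{enumerate}[(F1)]
\item $F_v=G_v/Z_v$ is hyperbolic;
\item if $v\sim w$, then $G_{vw}\cong\Z^2$ contains $Z_v$ and $Z_w$, and $Z_v\cap Z_w=1$;
\item if $u,w$ are distinct neighbours of $v$, then $G_{uv}$ and $G_{vw}$ are not commensurable.
\end{enumerate}
Edges may be inverted, $F_v$ may be elementary, and $T$ may be a single vertex.
\end{defn}

By (F2), $Z_v\times Z_w$ has finite index in $G_{vw}$. Condition (F3) says that the images of $G_{uv}$ and $G_{vw}$ in $F_v$ have finite intersection.

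A finite graph of groups with at least one edge is \emph{admissible} \cite{CK} if the following hold. Each vertex group has infinite cyclic centre with non-elementary hyperbolic quotient. Each edge group is $\Z^2$, and the preimages of the two adjacent centres generate a finite-index subgroup of it. Distinct edges at a vertex of the Bass--Serre tree have non-commensurable stabilisers.

Given a fibred action, fix a finite subtree $K\subseteq T$ containing a vertex and an edge from each orbit, and put
\[
K_x=xK,\qquad X_v=\{x\in G: v\in K_x\},\qquad X_{vw}=X_v\cap X_w\quad(v\sim w).
\]
These sets are non-empty, and $gX_v=X_{gv}$. The fibres of the map $X_v\to K$, $x\mapsto x^{-1}v$, are $G_v$--orbits, so $G_v$ acts freely on $X_v$ with finitely many orbits. The same holds for $G_{vw}$ and $X_{vw}$. Each $x$ lies in at least one and at most $|K|$ of the sets $X_v$, where $|K|$ is the number of vertices of $K$.

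\begin{lem}\label{lem:cayley}
$G$ has a locally finite Cayley graph in which each $X_v$ spans a connected subgraph, and each edge lies in one of these subgraphs.
\end{lem}

\begin{proof}
Each $G_v$ is finitely generated and has finitely many orbits in $X_v$. So there is a finite symmetric set $J\subseteq G$ such that the edges $\{x,xs\}$, $s\in J$, make $X_v$ connected for every $v\in K$, and hence for every $v$. Discard those $s\in J$ with $K\cap sK=\emptyset$. This removes exactly the edges lying in no $X_v$. The resulting graph is connected, because $T$ is connected and each $X_{vw}$ is non-empty.
\end{proof}

We fix this Cayley graph, and regard each $X_v$ as a subgraph.

\subsection{Hierarchically hyperbolic groups}

\begin{defn}\label{defn:HHG}
An \emph{HHG structure} on a finitely generated group $G$ consists of a constant $E$, a set $\fS$ of \emph{domains}, and, for each $U\in\fS$, an $E$--hyperbolic geodesic space $\C U$ and a projection $\pi_U$ sending elements of $G$ to non-empty subsets of $\C U$. We write $d_U(\cdot,\cdot)$ for the diameter of the union of its arguments, a group element standing for its projection. The following are required for all $x,y\in G$.
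\begin{enumerate}[(H1)]
\item \emph{Projections.} $d_U(x,y)\le E\,d_G(x,y)+E$, and $\pi_U$ is $E$--coarsely onto.
\item \emph{Relations.} $\fS$ has a partial order $\nest$ (nesting; $\propnest$ is proper nesting) with a unique maximal element and no chain longer than $E$. It has a symmetric relation $\perp$ (orthogonality), holding only between incomparable domains. If $U\nest V\perp W$, then $U\perp W$. If $U\nest W$ and some domain nested in $W$ is orthogonal to $U$, then all such domains are nested in a single \emph{container} $Q\propnest W$. Incomparable non-orthogonal domains are \emph{transverse}, written $U\trans V$. Whenever $U\propnest V$ or $U\trans V$, a non-empty set $\rho^U_V\subseteq\C V$ of diameter at most $E$ is specified.
\item \emph{Consistency.} If $U\trans V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$. If $U\nest V$, then $d_W(\rho^U_W,\rho^V_W)\le E$ whenever both sets are defined.
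\item \emph{Bounded geodesic image.} If $U\propnest V$ and $d_U(x,y)>E$, then every geodesic from $\pi_V(x)$ to $\pi_V(y)$ passes within $E$ of $\rho^U_V$.
\item \emph{Large links.} Given $V$, let $N=E\,d_V(x,y)+E$. There are at most $N$ domains $Q\propnest V$, each with $d_V(x,\rho^Q_V)\le N$, such that every $U\propnest V$ with $d_U(x,y)>E$ is nested in one of them.
\item \emph{Partial realisation.} Given pairwise orthogonal $V_j$ and points $p_j\in\C V_j$, some $g\in G$ satisfies $d_{V_j}(g,p_j)\le E$ for all $j$, and $d_W(g,\rho^{V_j}_W)\le E$ whenever $\rho^{V_j}_W$ is defined.
\item \emph{Uniqueness.} For each $\kappa$ there is $\theta$ such that, if $d_U(x,y)\le\kappa$ for all $U$, then $d_G(x,y)\le\theta$.
\item \emph{Equivariance.} $G$ acts on $\fS$ with finitely many orbits, preserving the relations. There are isometries $g\colon\C U\to\C(gU)$, compatible with multiplication, such that $g\pi_U(x)=\pi_{gU}(gx)$ and $g\rho^U_V=\rho^{gU}_{gV}$.
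\end{enumerate}
\end{defn}

This is the usual form of \cite[Definitions 1.1 and 1.21]{BHSII}. See \cite[Proposition 1.11]{BHSII} for the omission of downward relative projections, and \cite[Section 2.1]{DHScorr} for exact equivariance. An invariant structure on a space with a geometric $G$--action, as in \cite{HRSS}, pulls back to $G$ along an orbit map. Measuring with diameters only affects the constants.

We use the following results for the reduction in Section \ref{sec:main}. None of them enters the proof of Theorem \ref{thmi:fibred}. For $g\in G$, let $\bigset(g)$ be the set of domains $U$ for which $\pi_U(\langle g\rangle)$ is unbounded.

\begin{thm}\label{thm:facts}
\leavevmode
\begin{enumerate}[(a)]
\item A group hyperbolic relative to finitely many HHGs is an HHG \cite[Theorem 9.1]{BHSII}.
\item An HHG is finitely presented, with at most quadratic Dehn function \cite[Corollary 7.5]{BHSII}.
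\item Any two points of an HHG are joined by a \emph{hierarchy path}: a uniform quasigeodesic whose projection to each $\C U$ is a uniform unparametrised quasigeodesic \cite[Theorem 4.4]{BHSII}.
\item In an HHG, pairwise orthogonal sets of domains are finite \cite[Lemma 2.1]{BHSII}. If $g$ has infinite order, then $\bigset(g)$ is non-empty and pairwise orthogonal, and a power of $g$ stabilises each $U\in\bigset(g)$ and is loxodromic on $\C U$ \cite[Section 6]{DHS}, \cite[Theorem 3.1]{DHScorr}.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:flat}
Let $A$ be a $3$--dimensional crystallographic group. If $A$ is octahedral, then it is an HHG. If $A$ is a free factor of an HHG, then it is octahedral.
\end{prop}

\begin{proof}
If $A$ is octahedral, then in suitable coordinates it acts geometrically on $\R^3$ permuting the three factors. So it preserves the product structure. Here the domains are the non-empty subsets of $\{1,2,3\}$, nested by inclusion and orthogonal when disjoint; the singletons carry the coordinate lines, and the other domains carry points.

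Now let $G=A*A'$ be an HHG, and let $\Lambda\cong\Z^3$ be the translation subgroup of $A$.

\textbf{An invariant family of homomorphisms.} The union $\fU$ of the sets $\bigset(a)$, $1\neq a\in\Lambda$, is non-empty. It is $A$--invariant, since $g\bigset(a)=\bigset(gag^{-1})$. It is also pairwise orthogonal. Otherwise $\rho^U_V$ would be defined for some $U\in\bigset(a)$ and $V\in\bigset(b)$. As $b$ permutes the finite set $\bigset(a)$, some power of $b$ would stabilise $U$ and $V$ and be loxodromic on $\C V$, while preserving the bounded set $\rho^U_V$.

Hence $\fU$ is finite, and for some $n\geq1$ the group $\Lambda'$ of $n$th powers in $\Lambda$ stabilises each $U\in\fU$. This abelian group contains a loxodromic isometry of $\C U$, so it fixes the two limit points of that isometry. Its stable translation length on $\C U$ is therefore $|\tau_U|$ for a non-zero homomorphism $\tau_U\colon\Lambda'\to\R$, the Busemann character \cite[Section 3]{CCMT}. By Theorem \ref{thm:facts}(d), the map $\tau=(\tau_U)_{U\in\fU}$ is injective. For $g\in A$ we have $|\tau_{gU}(gag^{-1})|=|\tau_U(a)|$, so the point group permutes the $\tau_U$ up to sign.

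\textbf{The $\tau_U$ are linearly independent.} Generate $G$ by finite generating sets of $A$ and $A'$. For each $x\in G$ there is then $r(x)\in A$ through which every edge path from $x$ to $A$ passes. Choose any elements $y_U\in\Lambda'$, for $U\in\fU$; the bounds below do not depend on this choice. By (H6), there is $x$ with $d_U(x,y_U)\le 2E$ for all $U\in\fU$. A hierarchy path from $x$ to $y_U$ has bounded projection to $\C U$, and it passes close to $r(x)$. So $d_U(r(x),y_U)$ is bounded for all $U\in\fU$. If $a\in\Lambda'$ is closest to $r(x)$, it follows that
\[
|\tau_U(a)-\tau_U(y_U)|\le d_U(a,y_U)
\]
is bounded for all $U\in\fU$. Each $\tau_U$ has coarsely dense image in $\R$, so $\tau$ has coarsely dense image in $\R^{\fU}$. This proves independence.

\textbf{Conclusion.} The action of the point group on $\Hom(\Lambda',\R)\cong\R^3$ is dual to its standard action, and hence isomorphic to it. If $|\fU|=3$, the $\tau_U$ form a basis permuted up to sign. If $|\fU|=2$, we obtain such a basis by adding a vector spanning an invariant complementary line. If $|\fU|=1$, injectivity of $\tau$ shows that the point group lies in $\{\pm I\}$.
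\end{proof}

\section{The main results}\label{sec:main}

\begin{thm}\label{thm:fibred}
If $G$ has a fibred action on a tree $T$, then $G$ is an HHG. The structure has maximal space $T$, and two further spaces $B_v$ and $L_v$ for each vertex $v$. Each $L_v$ is a quasi-line, and $B_v$ is a quasi-tree if $F_v$ is virtually free.
\end{thm}

\begin{proof}
The spaces are constructed in Lemmas \ref{lem:lines} and \ref{lem:base}, and the remaining data in Definitions \ref{defn:proj} and \ref{defn:relations}. The axioms are checked in Section \ref{sec:axioms}.
\end{proof}

\begin{cor}\label{cor:admissible}
The following are HHGs.
\begin{enumerate}
\item Any group with an infinite cyclic normal subgroup whose quotient is hyperbolic.
\item The fundamental group of any admissible graph of groups. If the quotients of the vertex groups by their centres are virtually free, the hyperbolic spaces are quasi-trees.
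\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $T$ be a point. For (2), let $T$ be the Bass--Serre tree and $Z_v$ the centre of $G_v$. If $z\in Z_v$ and $w\sim v$, then the edges from $v$ to $w$ and to $zw$ have the same stabiliser, so $zw=w$. Thus $Z_v\le G_{vw}$, and the rest of Definition \ref{defn:fibred} is immediate.
\end{proof}

Let $M$ be a closed, oriented, irreducible, non-geometric $3$--manifold. By geometrisation it has a \emph{geometric decomposition} \cite[Chapter 1]{AFW}: a minimal family of disjoint incompressible tori and Klein bottles cutting it into geometric pieces. Each piece is hyperbolic, or is Seifert fibred over a hyperbolic orbifold with boundary.

\begin{cor}\label{cor:graph}
Let $N$ be a connected union of Seifert pieces of $M$; for instance, $N=M$ if $M$ is a graph manifold. Then $\pi_1N$ is an HHG whose hyperbolic spaces are quasi-trees.
\end{cor}

\begin{proof}
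Lift the decomposition to the universal cover of $N$, and let $T$ be the dual tree. Each $G_v$ is the group of a piece; let $Z_v$ be generated by a regular fibre. Then $F_v$ is the group of the base orbifold, so it is virtually free. Each $G_{vw}$ is the group of a boundary torus of the piece. (An edge lying over a Klein bottle is inverted, and $G_{vw}$ is then the group of the torus that double covers it.) The fibres on the two sides have different slopes, as otherwise the fibration would extend across the surface, contradicting minimality. This gives (F2). Distinct neighbours of $v$ correspond to distinct boundary lines of the universal cover of the base orbifold. Their stabilisers in $F_v$ intersect trivially, which gives (F3).
\end{proof}

\begin{thm}\label{thm:classification}
For a closed oriented $3$--manifold $M$, the group $\pi_1M$ is an HHG if and only if no prime summand of $M$ is Nil, Sol, or non-octahedral flat.
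\end{thm}

\begin{proof}
Suppose $M$ has no such summand. A free product is hyperbolic relative to its factors, so by Theorem \ref{thm:facts}(a) we may assume that $M$ is prime. The geometric cases are as follows.
\begin{itemize}
\item For $S^3$, $S^2\times\R$ and $\HH^3$, the group is hyperbolic, and one domain suffices.
\item For octahedral flat manifolds, use Proposition \ref{prop:flat}.
\item For $\HH^2\times\R$ and $\widetilde{SL_2}(\R)$, apply Corollary \ref{cor:admissible}(1) to the fibre subgroup.
\end{itemize}
If $M$ is not geometric, remove the interiors of its hyperbolic pieces. Each remaining component is a torus, a Klein bottle, or a union of Seifert pieces, and $\pi_1M$ is hyperbolic relative to the groups of these components; see \cite[Theorem 0.1]{Dahmani} and \cite[Corollary E]{BW}. These groups are HHGs by Corollaries \ref{cor:admissible}(1) and \ref{cor:graph}, so Theorem \ref{thm:facts}(a) applies.

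Conversely, suppose $\pi_1M$ is an HHG. The group of a prime summand is a free factor, and hence a retract. By Theorem \ref{thm:facts}(b), its Dehn function is at most quadratic. This excludes Nil and Sol, whose Dehn functions are cubic and exponential \cite[Chapter 8]{Epstein}. A flat summand is octahedral by Proposition \ref{prop:flat}.
\end{proof}

\section{Quasi-lines for the fibres}\label{sec:lines}

From now on we fix a fibred action of $G$ on $T$. This section follows \cite[Lemma 4.2]{HRSS}, with a sign added for non-central fibres. Recall that homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements. We use two published results about a hyperbolic group $F$.
\begin{enumerate}[(Q1)]
\item Every central extension of $F$ by $\Z$ is defined by a bounded cocycle \cite{NR}.
\item Let $A_1,\dots,A_k\le F$ be infinite quasiconvex subgroups such that $fA_if^{-1}\cap A_j$ is finite unless $i=j$ and $f\in A_i$. Then any homomorphisms $A_i\to\R$ have a common extension to a homogeneous quasimorphism on $F$. Indeed, such a family is hyperbolically embedded by \cite[Theorem 7.11]{Bowditch} and \cite[Proposition 4.28]{DGO}, so one can apply \cite[Theorem 4.2]{HO} and homogenise.
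\end{enumerate}

Fix a vertex $v$ and a generator $z$ of $Z_v$. Define $\epsilon\colon G_v\to\{\pm1\}$ by $gzg^{-1}=z^{\epsilon(g)}$, and let $H=\ker\epsilon$. By (F2), $H$ contains $G_{vw}$ for every $w\sim v$. If $H\ne G_v$, fix $t\in G_v-H$.

\begin{lem}\label{lem:qm}
There is a homogeneous quasimorphism $\phi\colon H\to\R$ such that $\phi(z)=1$, $\phi(Z_w)=0$ for all $w\sim v$, and $\phi(ghg^{-1})=\epsilon(g)\phi(h)$ for all $g\in G_v$ and $h\in H$.
\end{lem}

\begin{proof}
The group $F=H/Z_v$ is hyperbolic. By (Q1), there is a section $s\colon F\to H$ with bounded cocycle, so $z^ns(f)\mapsto n$ is a quasimorphism. Its homogenisation $\phi_0$ satisfies $\phi_0(z)=1$.

Let $w_1,\dots,w_k$ represent the $H$--orbits of neighbours of $v$. The groups $A_i=G_{vw_i}/Z_v$ are virtually cyclic, hence quasiconvex, and they satisfy the hypothesis of (Q2) by (F3). As $Z_{w_i}$ embeds in the abelian group $A_i$, some homomorphism $A_i\to\R$ agrees with $\phi_0$ on $Z_{w_i}$. Extend these homomorphisms to $F$, pull back to $H$, and subtract from $\phi_0$. The result $\phi_1$ has $\phi_1(z)=1$. It vanishes on each $Z_{w_i}$, and so on each $Z_w$ by conjugation invariance. Take $\phi=\phi_1$ if $H=G_v$, and otherwise take $\phi(h)=\frac12\bigl(\phi_1(h)-\phi_1(tht^{-1})\bigr)$.
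\end{proof}

The passage from a quasimorphism to a quasi-line is a version of \cite[Lemma 4.15]{ABO}.

\begin{lem}\label{lem:lines}
There are quasi-lines $L_v$ with vertex set $X_v$, such that each $g\in G$ induces isomorphisms $L_v\to L_{gv}$, and:
\begin{enumerate}[(L1)]
\item every orbit map $Z_v\to L_v$ is a quasi-isometry;
\item for $w\sim v$, the group $Z_w$ has bounded orbits in $L_v$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to construct a $G_v$--invariant graph for one $v$ in each orbit. Let $R\subseteq X_v$ be a finite set of representatives for the $H$--orbits, and define $f\colon X_v\to\R$ by $f(hr)=\phi(h)$ for $h\in H$ and $r\in R$. Then $f(z^nx)=f(x)+n$, and $f$ is bounded on each $Z_w$--orbit.

There is $D$ such that, for every $g\in G_v$, the values of $x\mapsto f(gx)-\epsilon(g)f(x)$ lie in an interval of length $D$. For $g\in H$ this is the quasimorphism inequality. For $g=t$ it follows from $thr=(tht^{-1})tr$ and the finiteness of $R$. Every other $g$ is a product of one element of each kind.

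Join distinct $x,y\in X_v$ if $|f(gx)-f(gy)|\le1$ for some $g\in G_v$. This graph $L_v$ is $G_v$--invariant, and
\[
\frac{|f(x)-f(y)|}{1+D}\le d_{L_v}(x,y)\le |f(x)-f(y)|+1 .
\]
The lower bound holds because $f$ changes by at most $1+D$ along an edge. For the upper bound, walk along the $Z_v$--orbit of $x$ until $f$ is within $1$ of $f(y)$, and then step to $y$. So $f$ is a quasi-isometry $L_v\to\R$, and (L1) and (L2) follow.
\end{proof}

Since $G$ has finitely many orbits of pairs $(v,x)$ with $x\in X_v$, the constants in (L1) are uniform. Likewise, the bound in (L2) is uniform for orbits contained in $X_{vw}$.

\section{Defining the structure: two spaces at each vertex}\label{sec:structure}

Let $Y_v=Z_v\backslash X_v$ be the quotient graph, whose vertices are the orbits $Z_vx$. For $w\sim v$, the set $X_{vw}$ is $Z_v$--invariant; let $P_v^w\subseteq Y_v$ be its image. Form $B_v$ from $Y_v$ by adding, for each $w\sim v$, an apex named $w$ joined to every vertex of $P_v^w$. Two apices are never adjacent. A vertex of $Y_v$ is adjacent to at most $|K|$ apices, so it has finite valence in $B_v$.

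\begin{lem}\label{lem:base}
The sets $P_v^w\subseteq Y_v$, for $w\sim v$, satisfy the hypotheses of Lemma \ref{lem:cone}. Hence $B_v$ is hyperbolic, and is a quasi-tree if $F_v$ is virtually free.
\end{lem}

\begin{proof}
The group $F_v$ acts geometrically on the connected locally finite graph $Y_v$, which is therefore quasi-isometric to $F_v$. By (F2), $Z_w$ embeds in $F_v$ and has finitely many orbits in $P_v^w$. So $P_v^w$ is a quasi-axis for $Z_w$. It is quasiconvex, uniformly since $G_v$ has finitely many orbits of neighbours of $v$.

For distinct neighbours $u,w$, the images of $Z_u$ and $Z_w$ in $F_v$ intersect trivially by (F3). In a hyperbolic group this means that they have no common limit point, so $P_v^u$ has bounded projection to $P_v^w$. For pairs that are far apart, the bound is uniform by hyperbolicity. The remaining pairs form finitely many $F_v$--orbits, because $Y_v$ is locally finite and cocompact and each of its vertices lies in at most $|K|$ of the sets.
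\end{proof}

Let $w\sim v$, and let $p\neq v$ be a vertex of $B_w$. Lemma \ref{lem:cone} gives a projection $\pr_v(p)\subseteq P_w^v$, which is a set of $Z_w$--orbits in $X_{vw}$. Write $q_{wv}(p)$ for their union, viewed as a subset of $L_v$. In particular, $q_{wv}(Z_wx)=Z_wx$ for $x\in X_{vw}$.

It is convenient to project elements of $G$ and vertices of $T$ by the same rule. We call both \emph{objects}, and put $K_u=\{u\}$ for a vertex $u$.

\begin{defn}[Projections]\label{defn:proj}
Let $o$ be an object and $v$ a vertex. Set $\pi_T(o)=K_o$.
\begin{itemize}
\item If $o\in X_v$, set $\pi_{B_v}(o)=Z_vo$ and $\pi_{L_v}(o)=o$.
\item If $v\notin K_o$, let $w$ be the neighbour of $v$ in the direction of $K_o$. Set $\pi_{B_v}(o)=w$ and, provided $o\ne w$,
\[
\pi_{L_v}(o)=q_{wv}\bigl(\pi_{B_w}(o)\bigr).
\]
\end{itemize}
\end{defn}

The last formula makes sense because $v$ does not lie between $w$ and $K_o$, so $\pi_{B_w}(o)\ne v$. All projections of a group element are defined. For a vertex $u$, the projection $\pi_{B_v}(u)$ is defined when $u\neq v$, and $\pi_{L_v}(u)$ when $d_T(u,v)\ge2$. We abbreviate $\pi_{B_v}$ to $\beta_v$. It sends each object other than $v$ to a single vertex of $B_v$.

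\begin{defn}[Domains and relations]\label{defn:relations}
The domains, named after their spaces, are $T$ and the pair $B_v$, $L_v$ for each vertex $v$. Every domain is nested in $T$. The only other proper nesting and orthogonality relations are
\[
L_v\perp B_v,\qquad\text{and}\qquad L_w\propnest B_v,\quad L_w\perp L_v\quad\text{for }w\sim v.
\]
Thus $B_u\trans B_v$ when $u\ne v$, while $L_u\trans B_v$ and $L_u\trans L_v$ when $d_T(u,v)\ge2$. For $U\in\{B_u,L_u\}$, it follows that $U\propnest V$ or $U\trans V$ exactly when $\pi_V(u)$ is defined. In that case we set
\[
\rho^U_V=\pi_V(u).
\]
\end{defn}

\section{Verification of the axioms}\label{sec:axioms}

Everything in Section \ref{sec:structure} is equivariant and there are finitely many orbits of domains. So (H8) holds, and the spaces are uniformly hyperbolic. For the other axioms it is enough to find uniform bounds, and then take $E$ large.

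\subsection{Two estimates}

\begin{lem}\label{lem:key}
There is $E_0\geq1$ with the following property. Let $w\sim v$, and let $o,o'$ be objects other than $w$. If some geodesic of $B_w$ from $\beta_w(o)$ to $\beta_w(o')$ misses $v$, then $d_{L_v}(o,o')\le E_0$.
\end{lem}

\begin{proof}
Cut $T$ at the edge $vw$. Since $\beta_w(o)\ne v$, the subtree $K_o$ meets the side containing $w$. If it also meets the other side, then $o\in X_{vw}$, and $\pi_{L_v}(o)=o$ lies in $Z_wo=q_{wv}(\beta_w(o))$. If it does not, then $\pi_{L_v}(o)=q_{wv}(\beta_w(o))$ by definition. The same applies to $o'$. So it suffices to bound the diameter of $q_{wv}(\beta_w(o))\cup q_{wv}(\beta_w(o'))$.

By Lemma \ref{lem:cone}(2), this set is a union of $Z_w$--orbits which, as vertices of $Y_w$, are pairwise at distance at most $C$. Up to the action of $G$, there are finitely many choices of $v$, $w$ and two vertices of $P_w^v$ at distance at most $C$. For each choice, the union of the two orbits is bounded in $L_v$ by (L2).
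\end{proof}

Taking $o=o'$ shows that all the projections, and so all the sets $\rho^U_V$, are uniformly bounded.

Put $k(B_v)=1$ and $k(L_v)=2$. For $V\in\{B_v,L_v\}$ and a vertex $u$ with $d_T(u,v)\ge k(V)$, the \emph{shadow} $\Sh_V(u)$ is the set of vertices $u'$ such that the geodesics from $v$ to $u$ and to $u'$ share their first $k(V)$ edges.

\begin{lem}\label{lem:shadow}
Let $x\in G$, and suppose $K_x$ meets $\Sh_V(u)$. Then $d_V(x,u)\le1$ if $V=B_v$, and $d_V(x,u)\le E_0$ if $V=L_v$.
\end{lem}

\begin{proof}
Let $w=\beta_v(u)$, and suppose first that $V=B_v$. If $v\notin K_x$, then $\beta_v(x)=w$. If $v\in K_x$, then $w\in K_x$ as well, so $\beta_v(x)\in P_v^w$ is adjacent to $w$.

If $V=L_v$, then $\Sh_V(u)=\Sh_{B_w}(u)$. By the first case, $\beta_w(x)$ is equal or adjacent to the apex $\beta_w(u)\neq v$. As apices are not adjacent, the geodesic between them misses $v$, and Lemma \ref{lem:key} applies.
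\end{proof}

Since $u\in\Sh_V(u)$, and the case $V=T$ is clear, we obtain
\begin{equation}\label{eq:near}
d_V(x,u)\le E_0+|K|\qquad\text{whenever $x\in X_u$ and $\pi_V(u)$ is defined.}
\end{equation}

\subsection{Axioms (H1)--(H6)}

\textbf{Projections.} Each $\pi_V$ is coarsely onto by construction. Let $x,y$ be adjacent in the Cayley graph. By Lemma \ref{lem:cayley}, they span an edge of some $X_u$. If $\pi_V(u)$ is defined, then \eqref{eq:near} bounds $d_V(x,y)$. The remaining domains are $B_u$, $L_u$, and $L_v$ for $v\sim u$. The vertices $\beta_u(x)$ and $\beta_u(y)$ are equal or adjacent in $Y_u$. This deals with $B_u$, and with $L_v$ by Lemma \ref{lem:key}. For $L_u$, there are only finitely many orbits of triples $(u,x,y)$.

\smallskip
\textbf{Relations.} Chains have at most three elements. The domains properly nested in $B_v$ are all orthogonal to $L_v$, which is the only domain orthogonal to $B_v$. So orthogonality passes to nested domains. No two domains nested in $B_v$ are orthogonal, as $T$ has no triangles, so containers are needed only in $T$. There $B_v$ is a container for $L_v$, and $L_v$ is one for $B_v$.

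\smallskip
\textbf{Consistency.} Let $U\in\{B_u,L_u\}$ and $V\in\{B_v,L_v\}$ be transverse. If $d_T(u,v)\ge k(U)+k(V)-1$, then $\Sh_V(u)$ and $\Sh_U(v)$ cover the vertices of $T$. So $K_x$ meets one of them, and Lemma \ref{lem:shadow} gives the required inequality.

The only other case is that $U=L_u$ and $V=L_v$, where $u$ and $v$ have a common neighbour $w$. By symmetry, assume that $\beta_w(x)$ is at least as close to $u$ as to $v$ in $B_w$. A geodesic from $\beta_w(x)$ to $u=\beta_w(u)$ then misses $v$, so $d_{L_v}(x,u)\le E_0$ by Lemma \ref{lem:key}.

For the second clause of (H3), we need only consider $L_u\propnest B_v$. Choose $x\in X_{uv}$. By \eqref{eq:near}, both $\rho^{L_u}_W$ and $\rho^{B_v}_W$ are close to $\pi_W(x)$.

\smallskip
\textbf{Bounded geodesic image and large links.} Nothing is properly nested in $L_w$. Let $V=B_w$. If $v\sim w$ and $d_{L_v}(x,y)>E_0$, then by Lemma \ref{lem:key} every geodesic from $\beta_w(x)$ to $\beta_w(y)$ passes through $v=\rho^{L_v}_{B_w}$. This gives (H4). It also gives (H5), using the domains $L_v$ for the apices $v$ on one such geodesic.

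Now let $V=T$, and let $\Sigma$ be the smallest subtree containing $K_x\cup K_y$. If $v\notin\Sigma$, then $x$ and $y$ have the same projection to $B_v$. If $v$ is at distance at least $2$ from $\Sigma$, they have the same projection to $L_v$. So each $U\neq T$ with $d_U(x,y)>E_0$ is nested in $B_w$ or $L_w$ for some $w\in\Sigma$, and $\rho^U_T$ is within $1$ of $\Sigma$. The tree $\Sigma$ has at most $d_T(x,y)+2|K|$ vertices, and it lies within $|K|$ of any geodesic from $K_x$ to $K_y$. Both axioms follow.

\smallskip
\textbf{Partial realisation.} For the family $\{T\}$, use coarse surjectivity. Any other pairwise orthogonal family lies in some $\{B_v,L_v\}$, or in some $\{L_v,L_w\}$ with $v\sim w$.

In the first case, choose $x\in X_v$ with $\beta_v(x)$ near the given point of $B_v$. By (L1), a $Z_v$--translate of $x$ is near the given point of $L_v$, and it has the same image in $B_v$. In the second case, start with any $x\in X_{vw}$. Translate it by $Z_v$ to approach the given point of $L_v$, and then by $Z_w$ to approach the given point of $L_w$. By (L2), the second step moves it a uniformly bounded amount in $L_v$. The resulting element lies in $X_v$ in the first case and in $X_{vw}$ in the second, so \eqref{eq:near} gives the conditions on the sets $\rho^{V_j}_W$.

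\subsection{Uniqueness}
By equivariance, (H7) follows from the next lemma, which completes the proof of Theorem \ref{thm:fibred}.

\begin{lem}
For each $\kappa\geq E_0+|K|$, the set $\Omega=\{y\in G: d_U(1,y)\le\kappa\text{ for all }U\}$ is finite.
\end{lem}

\begin{proof}
We first show that $\beta_w(\Omega)$ is finite for every vertex $w$. For each $y\in\Omega$, choose a geodesic $\gamma_y$ of $B_w$ from $\beta_w(1)$ to $\beta_w(y)$. These geodesics have a common starting point and length at most $\kappa$. So it suffices to show that they leave each vertex along only finitely many edges. This is clear at vertices of $Y_w$, which have finite valence.

Suppose $\gamma_y$ passes from an apex $v$ to a vertex $Z_wx$, where $x\in X_{vw}$. Since $Z_v\times Z_w$ has finitely many orbits in $X_{vw}$, we can choose the representative $x$ in one of finitely many fixed $Z_v$--orbits. The rest of $\gamma_y$ is a geodesic from $\beta_w(x)$ to $\beta_w(y)$ missing $v$. By Lemma \ref{lem:key},
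\[
d_{L_v}(1,x)\le d_{L_v}(1,y)+d_{L_v}(y,x)\le\kappa+E_0 .
\]
By (L1), this leaves finitely many possibilities for $x$, as required.

Now let $\Sigma$ be the smallest subtree containing $K_y$ for all $y\in\Omega$. It is bounded, since $d_T(1,y)\le\kappa$. If $wv$ is an edge of $\Sigma$, then some such $K_y$ meets $\Sh_{B_w}(v)$. By Lemma \ref{lem:shadow}, the apex $v$ is within $1$ of the finite set $\beta_w(\Omega)$, and only finitely many apices are. So $\Sigma$ is locally finite, and therefore finite.

Thus $\Omega$ is covered by finitely many sets $X_v$. Each $\Omega\cap X_v$ lies in finitely many $Z_v$--orbits, because $\beta_v(\Omega)$ is finite. It is also bounded in $L_v$, so it is finite by (L1).
\end{proof}

\end{document}
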